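# On the Approximability of Red-Blue Pebble Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The red-blue pebble game asks how to evaluate a computational DAG with a small fast memory. Its optimal cost is inapproximable at the given memory size, and the known approximation with a larger memory forbids recomputation and assumes bounded outdegree. We give an approximation algorithm for arbitrary DAGs, with recomputation, that controls memory, transfers and computation steps simultaneously.

Suppose a DAG has a pebbling with $R$ red pebbles, $Q$ transfers and $T$ computations. For every fixed $\epsilon>0$, we deterministically find, in time polynomial in $T$, a pebbling with $O(R\cdot Q)$ transfers. It can be chosen to use $(R\log T)^{O(1/\epsilon)}$ red pebbles and $T^{1+\epsilon}$ computations, or $O((R\log T)^{1+\epsilon})$ red pebbles and $T^{O(1/\epsilon^2)}$ computations. The approximation ratio for transfers is thus independent of the size of the DAG. The case $Q=0$ approximates the time-memory tradeoff of the standard pebble game.

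## 1 Introduction

When a value does not fit into fast memory, there are two options: move it to slow memory, or discard it and compute it again later. A good schedule has to balance the two. The red-blue pebble game of Hong and Kung [2] describes this choice on a DAG $G=(V,E)$ with $n$ nodes, where the edges entering a node come from its inputs. Red pebbles mark values in fast memory, and blue pebbles mark values in slow memory. The game starts with no pebbles and has four kinds of steps:

1. **Load:** put a red pebble on a node that has a blue one.
2. **Store:** put a blue pebble on a node that has a red one.
3. **Compute:** put a red pebble on a node whose inputs all have red pebbles.
4. **Delete:** remove a pebble.

At the end, every sink must have a pebble. Loads and stores are called *transfers*. An *$(R,Q,T)$-pebbling* has at most $R$ red pebbles at any time, and makes at most $Q$ transfers and $T$ computations. As in [2], a node may carry both colors. Pebblings in which a transfer replaces the old pebble, as in [1], are a special case, so they are valid benchmarks for our results.

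Papp and Wattenhofer [1] ask whether this problem can be handled by approximation algorithms, and show that the natural greedy rules fail. Some extra memory is unavoidable, since deciding whether $Q=0$ is possible is PSPACE-complete [3, 4]. The question is therefore what a larger fast memory can achieve. A full answer must also bound the number of computations, because recomputation can save memory at an exponential price. We prove the following.

**Theorem 1.** *Fix a rational $\epsilon\in(0,1]$. For each row of the table, there is a deterministic algorithm that takes a DAG $G$ and integers $R\ge2$, $Q\ge0$ and $T\ge n$. It either correctly reports that $G$ has no $(R,Q,T)$-pebbling, or outputs a pebbling within the bounds of that row.*

| | Red pebbles | Transfers | Computations | Running time |
|---|---|---|---|---|
| (a) | $(R\log T)^{O(1/\epsilon)}$ | $O(RQ)$ | $T^{1+\epsilon}$ | $T^{O(1)}$ |
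| (b) | $O_\epsilon\big((R\log T)^{1+\epsilon}\big)$ | $O(RQ)$ | $T^{O(1/\epsilon^2)}$ | $T^{O(1/\epsilon^2)}$ |
| (c) | $O(R\log^2\!R\,\log T)$ | $O(RQ)$ | $T^{O(\log^2 R)}$ | $T^{O(\log^2R+\log\log n)}$ |

There is no assumption on the degrees or the structure of $G$. Whenever a pebbling of polynomial length exists, row (b) finds one of polynomial length, in polynomial time, with nearly the same memory. If $R$ is polylogarithmic in $T$, row (a) loses only polylogarithmic factors in memory and transfers, and a factor $T^\epsilon$ in computations.

The theorem has limits. The running time depends on $T$, which can be exponential in $n$. The output may recompute nodes even if the benchmark does not. We also do not prove that the factor $R$ or the exponents are optimal.

The main idea is as follows. Each short part of an unknown good pebbling computes a set of nodes with few outside inputs. We do not try to find these sets. Instead, we assign lengths to the nodes, and recursively try to pebble regions that contain only short paths. A failed attempt returns a distribution on nodes that no single part can capture, and this tells us which nodes to lengthen. If the failures go on for long enough, their locations form the same kind of certificate for longer parts. For the whole pebbling, no such certificate can exist.

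Section 4 develops this recursion. Section 5 bounds the transfers, Section 6 proves row (a), and Section 7 proves rows (b) and (c). Section 8 discusses the usual model variants.

## 2 Related Work

Standard pebbling is PSPACE-complete [3], and remains hard to approximate within any additive constant [7]. Demaine and Liu [4] study the complexity of the red-blue game. Papp and Wattenhofer [1] compare its variants, and rule out ratios below 2 in the ONESHOT model (each node is computed once) under the unique games conjecture. Böhnlein, Papp and Yzelman [5] strengthen this to NP-hardness for every finite ratio. Under the small set expansion conjecture, the memory of one-shot standard pebbling has no constant-factor approximation [8].

The closest positive result is by Carpenter, Rastello, Sadayappan and Sidiropoulos [6]. For ONESHOT pebbling of DAGs with bounded outdegree, they lose a factor $O(\log^{3/2}n)$ in both memory and transfers. In that setting, their ratio is better than ours for large $R$. However, their benchmark excludes recomputation, which can reduce a large transfer cost to zero. Gleinig and Hoefler [9] treat trees and DAGs with many inputs.

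For the time-memory tradeoff with recomputation, there are worst-case bounds [10, 11], bounds in terms of treewidth [12], and integer programming methods [13]. We are not aware of an earlier efficient algorithm that competes with the best tradeoff of an arbitrary given DAG.

Several of our tools are classical. Cutting a pebbling into phases with few inputs is due to Hong and Kung [2], and recursing on time intervals follows Bennett [14] and Dymond and Tompa [15]. We update lengths by multiplicative weights, as in [16], and choose radii by region growing, as in [17].

Rounding lengths in directed graphs is difficult, since the flow-cut gap is polynomial [20]. Our first rounding rule is in the spirit of the multicut bounds of [18, 19], which depend only on the fractional value. The second resembles the sparse covers of [21]. Holding a selected set of nodes in topological order is also used in [11]. All the facts needed for Theorem 1 are proved below.

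## 3 Basic properties and observations

**Trivial cases.** Logarithms have base 2, and $\Delta$ is the largest indegree. Every pebbling computes every node, so we can report failure if $R\le\Delta$. If $R\ge n$, we keep all nodes red. If $Q\ge Rn$, we follow a topological order, loading the inputs of each node and storing the result; this takes at most $(\Delta+1)n\le Q$ transfers. Hence we assume $\Delta<R<n$ and $Q<Rn$, and define

$$K=2R,\qquad q=\max\{1,\lceil Q/R\rceil\},\qquad \tau=\lceil T/q\rceil .$$

Then $q\le n$ and $q\tau\le 2T$.

**Paths and balls.** The *boundary* $\partial Y$ of $Y\subseteq V$ consists of the nodes outside $Y$ that are inputs of nodes in $Y$. A *backward path* moves from a node to one of its inputs in each step. Its nodes other than the first are its *later nodes*. We repeatedly use the following fact:

$$\text{a backward path from a node in $P$ to a node outside $P$ has a later node in $\partial P$.}\tag{1}$$

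A set $Y$ is *rooted* at $u\in Y$ if every node of $Y$ is reached from $u$ by a backward path inside $Y$.

Given nonnegative node lengths $x$, we write $x(Y)=\sum_{v\in Y}x(v)$. The *length* of a backward path is the total length of its later nodes. A rooted set has *radius* at most $\rho$ if the paths from its root can all be chosen with length at most $\rho$.

For sets $Y$ and $U$, let $d(v)$ be the minimal length of a backward path from $Y$ to $v$ whose later nodes lie in $U$. We define $\mathrm{Ball}_U(Y,r)=\{v:d(v)\le r\}$. If $Y$ is rooted at $u$, then so is this ball. The ball $\mathrm{Ball}_U(u,r)$ around a single node has radius at most $r$.

**Lemma 2.** *For any $a\ge0$, we can find in polynomial time an $r\in[a,a+1]$ with*

$$|\partial\,\mathrm{Ball}_U(Y,r)\cap U|\le x\big(\{v\in U: d(v)\le a+1+x(v)\}\big).$$

*Proof.* A node $v\in U$ is on the boundary only if $d(v)-x(v)\le r<d(v)$. This is an interval of length $x(v)$, and it can meet $[a,a+1]$ only if $d(v)\le a+1+x(v)$. So the bound holds on average over $r\in[a,a+1]$. There are at most $n+1$ different balls to try. ∎

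**Tours.** An *$(M,L)$-tour* of a set $Z$ is a sequence of compute and delete steps in the induced sub-DAG $G[Z]$ that computes every node of $Z$. It starts and ends with no pebbles, and uses at most $M$ pebbles and $L$ computations. Tours have three simple properties:

- Omitting the steps outside a subset of $Z$ gives a tour of that subset, with the same bounds.
- A tour of $Z$ can be run inside a larger sub-DAG, provided that the nodes of $\partial Z$ in that sub-DAG have red pebbles.
- We can *hold* a node once it is computed, by skipping all further steps on it. Each held node needs at most one extra pebble.

**Blocks.** Fix an integer $b\ge1$. A *$0$-block* is a set $P$ with $|P|\le1$ and $|\partial P|\le K$. A *$(j+1)$-block* is a union $P$ of at most $b$ many $j$-blocks that satisfies $|\partial P|\le K$. Blocks appear only in the analysis. The next lemma is all that we use about the benchmark pebbling.

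**Lemma 3.** *Suppose $G$ has an $(R,Q,T)$-pebbling, and $b^h\ge\tau$. Then $G$ has at most $qK$ sinks, and $V$ is a union of at most $3q$ many $h$-blocks. If $Q<R$, then $V$ itself is an $h$-block.*

*Proof.* At the end, there are at most $R$ red and $Q$ blue pebbles, so there are at most $R+Q\le qK$ sinks.

Let $I$ be a contiguous part of the pebbling with at most $R$ transfers, and let $P_I$ be the set of nodes computed in it. A node of $\partial P_I$ is red at some time in $I$, but is not computed in $I$. So it is red when $I$ begins, or it is loaded during $I$. This gives $|\partial P_I|\le K$. If $I$ has at most $b^j$ computations, then splitting it into $b$ parts shows by induction that $P_I$ is a $j$-block.

Now cut the pebbling into phases, ending a phase once it has $R$ transfers or $\tau$ computations. There are at most $Q/R+T/\tau+1\le3q$ phases, and their sets $P_I$ cover $V$. If $Q<R$, then $\tau=T$, and we can take $I$ to be the whole pebbling. ∎

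**Witnesses and solvers.** A *$(j,\theta)$-witness* is a probability distribution $\mu$ on nodes such that $\mu(P)\le\theta$ for every $j$-block $P$.

A *level-$j$ solver* with bounds $(M_j,L_j)$ takes a rooted set $Z$. It returns either an $(M_j,L_j)$-tour of $Z$, or a $(j,\frac14)$-witness supported on $Z$.

At level 0, we can take $M_0=L_0=3$. If $|Z|\le3$, the tour is trivial. Otherwise, the uniform distribution on four nodes of $Z$ is a witness.

## 4 Learning from failed attempts

We now show how to pass from one level to the next. We begin with the reweighting step.

**Lemma 4.** *Let $Z\subseteq V$, let $\lambda\ge1$ be an integer, and let $\rho>0$. Consider $N=2\lambda\lceil\log n\rceil$ rounds. In each round, we announce lengths with $x(Z)=\lambda\rho$, and receive a distribution on backward paths in $Z$ of length at most $\rho$.*

*We can choose the lengths so that the following holds. If we pick a round uniformly and draw a path from its distribution, then each node is a later node of this path with probability at most $2/\lambda$.*

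*Proof.* Start with weights $w_1\equiv1$ on $Z$, and announce $x_t=\lambda\rho\, w_t/w_t(Z)$ in round $t$. Let $f_t(v)$ be the probability that $v$ is a later node of the path of round $t$. Set $w_{t+1}(v)=w_t(v)(1+f_t(v))$.

Since $\sum_v f_t(v)x_t(v)\le\rho$, we have $w_{t+1}(Z)\le(1+1/\lambda)\,w_t(Z)$. Using $2^f\le1+f$ for $f\in[0,1]$, we get

$$2^{\sum_t f_t(v)}\le w_{N+1}(v)\le n\,e^{N/\lambda}.$$

Hence $\frac1N\sum_t f_t(v)\le\frac{\log n}{N}+\frac{\log e}{\lambda}\le\frac2\lambda$. ∎

A region that we want to pebble may have a huge boundary, even if it lies inside a block. The remedy is to enlarge the region, and recompute some additional nodes.

Let $Y\subseteq Z$ be rooted at $u$. An *extension* of $Y$ in $Z$ is a set $Y'$ that is rooted at $u$ and satisfies

$$Y\subseteq Y'\subseteq Z,\qquad|\partial Y'\cap Z|\le8K,$$

together with an $(M_j,L_j)$-tour of $Y'$.

**Lemma 5.** *With at most $16K\lceil\log n\rceil$ calls to a level-$j$ solver, we can find either an extension of $Y$ in $Z$, or a $(j,\frac12)$-witness supported on $Y$.*

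*Proof.* Run Lemma 4 with $\lambda=8K$ and $\rho=1$. In each round, Lemma 2 gives an $r\in[0,1]$ such that $Y'=\mathrm{Ball}_Z(Y,r)$ has at most $8K$ boundary nodes in $Z$. Call the solver on $Y'$. If it returns a tour, we are done. Otherwise, the path of this round is obtained by drawing $v$ from the returned witness, and taking a fixed shortest backward path in $Z$ from $Y$ to $v$.

Suppose that every round fails. Let $\mu$ be the distribution of the first node of the random path in Lemma 4, and let $P$ be a $j$-block. The path ends in $P$ with probability at most $\frac14$. It has a later node in $\partial P$ with probability at most $K\cdot\frac{2}{8K}=\frac14$. By (1), we have $\mu(P)\le\frac12$. ∎

Next, we use a second set of lengths to decide which regions to extend. A *rule* of radius $\rho$ and size $m$ is an efficient procedure that, given lengths on $Z$, lists at most $m$ rooted subsets of $Z$, each of radius at most $\rho$.

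**Lemma 6.** *Let $p\ge1$ be an integer, and take a rule of radius $\rho$ and size $m$ for lengths of total $F=16pK\rho$. With at most $512\,pmK^2\lceil\log n\rceil^2$ calls to a level-$j$ solver, we can find one of the following:*

1. *lengths with $x(Z)=F$, and an extension in $Z$ of every set that the rule lists for them;*
2. *a distribution $\mu$ on roots of listed sets, such that $\mu(P_1\cup\dots\cup P_p)\le\frac14$ for all $j$-blocks $P_1,\dots,P_p$.*

*Proof.* Run Lemma 4 with $\lambda=16pK$. In each round, apply Lemma 5 to all the listed sets. If they all have extensions, we are in case 1. Otherwise, some set with root $u_t$ yields a $(j,\frac12)$-witness. We draw $v$ from this witness, and use a fixed backward path from $u_t$ to $v$ of length at most $\rho$.

Suppose that every round fails, and let $\mu$ be uniform on the multiset of roots $u_t$. Fix $j$-blocks $P_1,\dots,P_p$, and let $A=\bigcup_i\partial P_i$, so $|A|\le pK$. If $u_t\in P_i$, then the path of round $t$ ends outside $P_i$ with probability at least $\frac12$. In that event it has a later node in $A$, by (1). Lemma 4 therefore gives

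$$\tfrac12\,\mu(P_1\cup\dots\cup P_p)\le pK\cdot\frac{2}{16pK}=\frac18 .$$

The number of calls is at most $32pK\lceil\log n\rceil\cdot m\cdot16K\lceil\log n\rceil$. ∎

For $p=b$, case 2 is a $(j+1,\frac14)$-witness. Thus we obtain a level-$(j+1)$ solver from any rule whose extensions can be assembled into a tour of $Z$. Note that the witness parameter returns to $\frac14$ at each level, so its losses do not accumulate.

**Running time.** Each witness is uniform on a multiset. Its size is polynomial in $b$, $K$ and $\log n$, independently of the level. Each weight is a product of $N$ rationals obtained from these witnesses, so all numbers have polynomially many bits. Consequently, if we use a rule of size $m$ at each of $h\ge1$ levels, the resulting solver runs in time

$$(bmK\log n)^{O(h)}\cdot\mathrm{poly}(n,L_h).\tag{2}$$

## 5 An $O(R)$-approximation for transfers

Our first rule scans the DAG in topological order. It lists a region as soon as the unlisted ancestors of a node have total length at least 1.

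**Lemma 7.** *Suppose $G[Z]$ has $s$ sinks. For lengths of total $F$, there is a rule of radius 1 and size $F+s$ whose sets $Y_1,Y_2,\dots$ partition $Z$. Any extensions of these sets in $Z$ satisfy*

$$\partial Y_i'\cap Z\subseteq Y_1\cup\dots\cup Y_{i-1}.$$

*Proof.* Ancestors are taken in $G[Z]$, and each node is its own ancestor. Let $W$ be the union of the sets listed so far, initially empty. Let $A(u)$ be the set of ancestors of $u$ outside the current $W$. Scan the nodes $u$ in topological order, and list $A(u)$ if $x(A(u))\ge1$ or if $u$ is a sink.

The listed sets are disjoint and cover $Z$, and there are at most $F+s$ of them. The set $W$ always contains all ancestors of its members, so $A(u)$ is rooted at $u$.

Consider a nontrivial backward path from $u$ inside $A(u)$, with second node $u'$. All its later nodes lie in $A(u')$. The node $u'$ was scanned earlier and is still outside $W$, so $x(A(u'))<1$ held at that time. This remains true, since $W$ only grows. Thus $A(u)$ has radius at most 1.

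Finally, let $u_i$ be the root of $Y_i$. Every node of $\partial Y_i'\cap Z$ is an ancestor of $u_i$, so it lies in $Y_1\cup\dots\cup Y_i$. It is not in $Y_i$, because $Y_i\subseteq Y_i'$. ∎

This allows us to turn any solver into a red-blue pebbling. Slow memory is used only at this top level.

**Lemma 8.** *Let $b^h\ge\tau$. With $\mathrm{poly}(n)$ calls to a level-$h$ solver, we can either certify that there is no $(R,Q,T)$-pebbling, or find an*

$$\big(M_h+8K,\ \ O(RQ),\ \ 49qK\cdot L_h\big)\text{-pebbling}.$$

*Proof.* By Lemma 3, we can report failure if $G$ has more than $qK$ sinks.

First let $Q<R$, so $q=1$. For each sink, call the solver on the set of its ancestors. A witness would show that $V$ is not an $h$-block, and we could report failure by Lemma 3. Otherwise, we run the tours one after another and hold the sinks. This uses $M_h+K$ red pebbles, no transfers, and at most $KL_h$ computations.

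Now let $Q\ge R$. Apply Lemma 6 with $Z=V$, $p=3q$ and the rule of Lemma 7. In case 2, we report failure by Lemma 3. In case 1, we obtain extensions $Y_1',\dots,Y_m'$, where

$$m\le48qK+qK=49qK\le196\,Q .$$

Let $X$ consist of the sinks and all the sets $\partial Y_i'$. For $i=1,\dots,m$, we load $\partial Y_i'$, run the tour of $Y_i'$, and then delete all red pebbles. Each node of $X$ is stored when it is first computed, and keeps its blue pebble afterwards.

By Lemma 7, all of $\partial Y_i'$ has been stored before it is needed, and every sink is eventually stored. There are at most $8Km$ loads and $8Km+m$ stores, which gives $O(RQ)$ transfers. We use at most $M_h+8K$ red pebbles and $mL_h$ computations. ∎

## 6 A near-optimal number of computations

The same rule also builds solvers, if we hold the boundary nodes in fast memory instead of storing them.

Let $Z$ be rooted, and apply Lemma 6 with $p=b$ and the rule of Lemma 7. In case 1, we get at most $16bK+1\le17bK$ extensions. We run their tours in order, holding every node of $\bigcup_i\partial Y_i'\cap Z$ from its first computation. By Lemma 7, this is a tour of $Z$. We thus have solvers with

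$$M_{j+1}=M_j+136\,bK^2,\qquad L_{j+1}=17bK\cdot L_j.\tag{3}$$

Each level covers $b$ times more computations of the benchmark, and loses only a factor $O(K)$ beyond this. The loss is negligible when $b$ is a large power of $K$.

*Proof of Theorem 1(a).* Let $k=K\lceil\log T\rceil$, $a=\lceil34/\epsilon\rceil$ and $B=k^a$. If $B\ge T$, we can keep all $n\le B$ nodes red. Otherwise, set

$$h=\lceil\log_BT\rceil\le\frac{2\log T}{a\log k},\qquad b=\lceil\tau^{1/h}\rceil .$$

Then $b\le B$ and $\tau\le b^h\le2^h\tau$.

Apply Lemma 8 to the solver given by (3). The number of red pebbles is $O(hBK^2)=(R\log T)^{O(1/\epsilon)}$. Since $q\tau\le2T$ and $k\ge K\ge2$, the number of computations is at most

$$49qK\cdot3(17bK)^h\le294K\,(34K)^h\,T\le k^{17h}\,T\le T^{1+34/a}\le T^{1+\epsilon}.$$

By (2), the running time is $B^{O(h)}\,\mathrm{poly}(T)=T^{O(1)}$. ∎

## 7 Near-optimal memory

The recurrence (3) needs memory at least quadratic in $R$, because it holds $\Theta(K)$ nodes for each of $\Theta(bK)$ regions. We now hold a much smaller set $X$, and recompute the other boundary nodes on demand.

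To limit the depth of this recomputation, we arrange the regions in $c$ layers. In each layer we only cut the boundary nodes that earlier layers have left uncovered. These are cheap to cut, because the uncovered length within a ball drops geometrically from layer to layer.

**Lemma 9.** *Let $Z$ be rooted at $z$. Let $c\ge1$, $\beta\ge2$ and $F\ge2$ be integers with $\beta^c>F$. For lengths of total $F$, there is a rule of radius $2c+1$ and size $3c\beta F$ with the following property. From extensions of its sets in $Z$, we can assemble a tour of $Z$ with at most*

$$M_j+2c\beta F+8cK\ \text{ pebbles and }\ 2c\beta F\,(8K+1)^c\,L_j\ \text{ computations.}$$

*Proof.* All paths and ancestors are taken in $G[Z]$.

**The rule.** Initially, let $X$ consist of $z$ and the nodes of length at least 1, and let $U_0=Z\setminus X$. For $0\le i\le c$, define

$$\theta_i=\beta^{c-i},\qquad r_i=2(c-i)+2 .$$

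We construct sets $U_0\supseteq U_1\supseteq\dots\supseteq U_c$ such that

$$x\big(\mathrm{Ball}_{U_i}(u,r_i)\cap U_i\big)<\theta_i\quad\text{for all }u\in Z.\tag{4}$$

For $i=0$, this holds because $\theta_0>F$.

In stage $i\ge1$, start with $U=U_{i-1}$. As long as some $u\in Z$ satisfies $x(\mathrm{Ball}_{U_{i-1}}(u,r_i)\cap U)\ge\theta_i$, do the following:

1. Choose $r\in[r_i,r_i+1]$ such that $Y=\mathrm{Ball}_{U_{i-1}}(u,r)$ has fewer than $\theta_{i-1}$ boundary nodes in $U_{i-1}$.
2. List $Y$, and add these boundary nodes to $X$.
3. Remove both $Y$ and these boundary nodes from $U$.

The first step is possible by Lemma 2. Indeed, the nodes of $U_{i-1}$ have length below 1, so those counted in that lemma lie within distance $r_i+2=r_{i-1}$ of $u$. Their total length is below $\theta_{i-1}$, by (4).

At the end of the stage, set $U_i=U$. Then (4) holds for $i$, because $\mathrm{Ball}_{U_i}(u,r_i)\subseteq\mathrm{Ball}_{U_{i-1}}(u,r_i)$. After the last stage, we also list $\mathrm{Ball}_{U_c}(u,2)$ for each $u\in X$.

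Each iteration of stage $i$ removes length at least $\theta_i$ from $U$. So the stage has at most $F/\theta_i\le F$ iterations, and adds at most $\beta F$ nodes to $X$. Hence

$$|X|\le1+F+c\beta F\le2c\beta F,$$

and we list at most $cF+|X|\le3c\beta F$ sets. Each has radius at most $r_1+1=2c+1$.

**Ranks.** From now on, $X$ denotes the final set. A node $v\notin X$ in $U_{i-1}\setminus U_i$ has *rank* $i$. It belongs to a set listed in stage $i$; we fix such a set and call it $Y(v)$. A node $v\in X$ has rank $c+1$, and we let $Y(v)=\mathrm{Ball}_{U_c}(v,2)$. The remaining nodes, those of $U_c$, have no rank.

Let $C(v)$ be the set of nodes reached from $v$ by backward paths whose later nodes avoid $X$. We claim:

$$\text{if $v$ has rank $i$, then every node of $C(v)\setminus Y(v)$ has a rank smaller than $i$.}\tag{5}$$

First let $i\le c$, and let $Y$ be a set listed in stage $i$. All boundary nodes of $Y$ in $U_{i-1}$ were added to $X$. So an input $w\notin X$ of a node of $Y$ either lies in $Y\cap U_{i-1}$ and has rank $i$, or lies outside $U_{i-1}$ and has a smaller rank.

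It follows that ranks never increase along a backward path that starts at a node of rank at most $c$ and avoids $X$. It also follows that such a path from $v$ stays in $Y(v)$ until its rank drops. This proves (5) for $i\le c$.

Now let $v\in X$, and take a backward path from $v$ whose later nodes avoid $X$. Consider its longest prefix whose later nodes lie in $U_c$. If this prefix had length at least 1, then its shortest prefix of length at least 1 would have length below 2. That contradicts (4), as $r_c=2$ and $\theta_c=1$. So the prefix lies in $Y(v)$. The next node of the path, if there is one, has rank at most $c$, and so do all the nodes after it. This proves (5).

**The tour.** Let $Y'(v)$ be the extension of $Y(v)$, and let

$$D(v)=C(v)\cap\partial Y'(v).$$

Then $|D(v)|\le8K$, and by (5) the nodes of $D(v)$ have smaller rank than $v$.

We define a procedure $\mathrm{Get}(v)$ for ranked nodes. It assumes that all proper ancestors of $v$ in $X$ are held, and it places a pebble on $v$:

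1. Call $\mathrm{Get}(w)$ for each $w\in D(v)$, and hold these nodes.
2. Run the tour of $Y'(v)$, restricted to $C(v)\cap Y'(v)$, and hold $v$.
3. Delete the pebbles on $D(v)$, except those held by an enclosing call.

The assumption passes on to the recursive calls, since each $w$ is an ancestor of $v$. To see that step 2 is legal, take a node of $Z$ on the boundary of $C(v)\cap Y'(v)$. If it is in $X$, then it is a proper ancestor of $v$, so it is held. Otherwise it lies in $C(v)$, and therefore in $D(v)$.

For rank 1, the set $D(v)$ is empty. By induction, a call of rank $i$ runs at most $(8K+1)^{i-1}$ restricted tours. At any time, at most $c$ nested calls hold a nonempty set $D(\cdot)$.

Finally, we call $\mathrm{Get}$ on the nodes of $X$ in topological order, hold them, and delete all pebbles at the end. This computes $z$, and hence every node of $Z$. It uses at most $|X|+8cK+M_j$ pebbles and $|X|(8K+1)^cL_j$ computations. ∎

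Using this rule in Lemma 6, with $p=b$ and $F=16bK(2c+1)$, we obtain solvers with

$$M_{j+1}=M_j+2c\beta F+8cK,\qquad L_{j+1}=2c\beta F\,(8K+1)^c\,L_j.\tag{6}$$

*Proof of Theorem 1(b).* Again let $k=K\lceil\log T\rceil$. Choose

$$b=\lceil k^{\epsilon/3}\rceil,\qquad c=\lceil6/\epsilon\rceil,\qquad\beta=\lfloor F^{1/c}\rfloor+1,\qquad h=\lceil\log_bT\rceil .$$

Then $F=O_\epsilon(Kk^{\epsilon/3})=O_\epsilon(k^2)$, so $\beta=O_\epsilon(k^{\epsilon/3})$. Since $h\le\lceil\log T\rceil$, the recurrence (6) gives

$$M_h=O_\epsilon\big(hKk^{2\epsilon/3}\big)=O_\epsilon\big(k^{1+\epsilon}\big).$$

Each level multiplies $L_j$ by $k^{O(1/\epsilon)}$, and the size of the rule is also $k^{O(1/\epsilon)}$. Moreover, $k\le2T^2$ and $h\le1+\frac{3\log T}{\epsilon\log k}$, so $k^h=T^{O(1/\epsilon)}$. Hence both $L_h$ and the running time (2) are $T^{O(1/\epsilon^2)}$. Lemma 8 completes the proof. ∎

*Proof of Theorem 1(c).* Choose $b=\beta=2$ and $h=\lceil\log T\rceil$. Let $c$ be the smallest positive integer with $2^c>32K(2c+1)$. Then $c=O(\log R)$ and $F=O(R\log R)$.

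By (6), we have $M_h=O(R\log^2R\,\log T)$ and $L_h=T^{O(\log^2R)}$. The bound (2) becomes $T^{O(\log^2R+\log\log n)}$. We again finish with Lemma 8. ∎

## 8 Consequences in the different models

**Standard pebbling.** For a DAG with a single sink, a standard pebbling with $S$ pebbles and $T$ placements is an $(S,0,T)$-pebbling. For $Q=0$, our output has no transfers either.

**Corollary 10.** *Fix $\epsilon\in(0,1]$. Given $S$, $T$ and a DAG that has a standard pebbling with $S$ pebbles and $T$ placements, we can find each of the following in time polynomial in $T$:*

- *a standard pebbling with $(S\log T)^{O(1/\epsilon)}$ pebbles and $T^{1+\epsilon}$ placements;*
- *a standard pebbling with $O_\epsilon((S\log T)^{1+\epsilon})$ pebbles and $T^{O(1/\epsilon^2)}$ placements.*

**The ONESHOT benchmark.** Here $T=n$. Trying $Q=0,1,2,\dots$, we find in polynomial time a pebbling with at most $O(R)$ times the optimal ONESHOT cost, using $O_\epsilon((R\log n)^{1+\epsilon})$ red pebbles. The outdegree can be arbitrary.

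**The COMPCOST model.** In this model of [1], a computation costs $\gamma\in(0,1]$ and a transfer costs 1. The simple topological strategy is an $O(\Delta/\gamma)$-approximation, which is weak when computation is cheap.

Suppose that $\gamma\ge n^{-C}$ for a constant $C$. An optimal pebbling then has $Q\le(\Delta+2)n$ and $T\le(\Delta+2)n/\gamma$, so we can try all pairs $(Q,T)$. For every fixed $\epsilon>0$, row (a) with a rescaled parameter gives a polynomial-time $O(R+n^\epsilon)$-approximation with $(R\log n)^{O(1)}$ red pebbles.

**The BASE model.** Here computations are free and unrestricted. An optimal pebbling has at most $Rn$ transfers. It need not delete blue pebbles, or repeat a red configuration between two transfers, so we can take $T=n^{O(R)}$. For every constant $R$, row (b) thus gives a polynomial-time constant-factor approximation with $O(\log^{1+\epsilon}n)$ red pebbles.

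## Appendix A: Sources and sinks in slow memory

In the original convention of [2], sources start with blue pebbles and cannot be computed, and sinks must end with blue pebbles. Theorem 1 also holds in this setting. Isolated nodes can be discarded, so there are at most $Q$ sources and at most $Q$ sinks. We make three changes.

First, we exclude sources from $0$-blocks, and hence from all blocks. Lemma 3 then holds with the set of non-source nodes in place of $V$. A solver whose input contains a source returns the point mass on that source, which is a valid witness. In particular, no extension contains a source.

Second, in the case $Q\ge R$ of Lemma 8, we start the rule of Lemma 7 with all sources in $W$ and scan only the other nodes. The roots of the listed sets are then non-sources, so case 2 of Lemma 6 still certifies failure. In case 1, each boundary node is either a source or a node stored earlier, so it can be loaded.

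Third, in the case $Q<R$, we load all sources once and keep them red. We call the solver on the non-source ancestors of each sink, and store each sink. This takes at most $2Q$ transfers and $M_h+K$ red pebbles.
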